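# Absence of exact recovery of time-reversal symmetry in many nucleus systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nuclear collisions are studied analytically in three-dimensional time-dependent density functional theory, with the full Skyrme functional and a Coulomb force of arbitrarily long but finite screening length. Numerical work has suggested that light nuclei behave as solitons in an energy window, so that time-reversal symmetry is recovered. It is proved that this recovery is never exact in the usual class of smooth, exponentially convergent multi-soliton solutions. No collision of two stable nuclei ends in one or two bound nuclei without emission, whatever the energy, the masses and the impact parameter. Nor does such a collision ever pass through a time-reversal invariant state. The result extends to coplanar encounters of any number of nuclei and to periodically excited fragments. No coupling constant is assumed to be small. A weaker result is obtained for the unscreened Coulomb force.

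## I. Introduction

In the one-dimensional nonlinear Schrödinger equation
$$
i\partial_t\psi=-\tfrac12\partial_x^2\psi-|\psi|^2\psi ,
$$
two solitary waves cross, regain their shapes and speeds, and leave no radiation behind [1]. The same equation is the mean-field description of particles with contact forces on a line [2], so it is natural to ask whether nuclei can do the same. Such a collision would be reversible in a strong sense: its motion-reversed image would again be a collision of bound nuclei.

Iwata and Stevenson [3] examined this question by time-dependent density functional theory (TDDFT). For $Z\le 8$ they found an energy window in which transfer and emission fall below their numerical threshold. They proposed that time-reversal symmetry is conditionally recovered there. A computation cannot decide whether the window contains true solitons, because a small defect cannot be told from zero.

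In this article the question is decided for the screened Coulomb force, at all energies and masses. The argument has three steps.

1. If nothing is emitted, each orbital keeps the tail of its free motion, in the direction normal to the reaction plane, for all time.
2. The tail of a proton can be kept only if the far Coulomb field is exactly that of nuclei in uniform motion.
3. A stable nucleus recoils in the field of its partner, so its far field is not that of uniform motion.

## II. Nuclear Systems

Units with $\hbar=m=1$ are used. The symbols $C,c,\sigma$ denote positive constants that may change from line to line.

In matter, whether stellar or terrestrial, the charge of a nucleus is screened by electrons. The direct Coulomb potential is therefore taken as
$$
V=e^2\,Y*\rho_p,\qquad Y(r)=e^{-\mu|r|}/|r| . \tag{1}
$$

A *nucleus* is a stationary solution $\Phi=(\phi_j)$ of the equations of Sec. IV:
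$$
h[\Phi]\phi_j=-\tfrac12\kappa_j^2\phi_j,\qquad \kappa_j>0 . \tag{2}
$$
Its orbitals are orthonormal and smooth, and they decay exponentially together with their derivatives. Iterating the integral form of Eq. (2) shows that $\phi_j$ and its derivatives are $O(e^{-\lambda|r|})$ for every $\lambda<\kappa_j$. For $\mu=0$ this is used for neutrons only.

If nucleus $a$ moves with velocity $v_a$, its orbitals are
$$
R_j(t,r)=e^{iv_a\cdot r-iv_a^2t/2+i\kappa_j^2t/2}\,\phi_j(r-v_at). \tag{3}
$$
Positions and orientations are contained in the $\phi_j$ and are arbitrary. Write $R=(R_j)=\sum_aR^a$, where $R^a$ contains the orbitals of nucleus $a$ and zeros elsewhere.

Let $\kappa_*$ be the smallest $\kappa_j$ of the incoming nuclei. The only condition on the screening is
$$
0<\mu<\tfrac23\kappa_* . \tag{4}
$$
If all orbitals are bound by at least 1 MeV, Eq. (4) holds for every finite screening length above 7 fm.

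## III. Heavy-Ion Reactions

A function of $(t,r)$ is called *regular* if all its space-time derivatives are bounded in $L^2(\mathbb R^3)$, uniformly in $t$.

Consider two or more nuclei with distinct velocities. A solution $\Psi=(\psi_j)$ is *incoming* if, for some $\nu>0$,
$$
u:=\Psi-R,\qquad \|u(t)\|_2\le Ce^{\nu t}\quad(t\le0). \tag{5}
$$

A *bound wave* of velocity $v$ is a regular function $f$ such that
$$
|f|\le Ce^{-\sigma|r-vt|},\qquad f(t+T,r+vT)=\zeta f(t,r),\qquad |\zeta|=1 . \tag{6}
$$
The period $T$ is the same for all waves of the same velocity. The orbitals (3) are bound waves for every $T$.

A solution is *radiationless* if
$$
\|\Psi(t)-R^+(t)\|_2\le Ce^{-\nu t}\quad(t\ge0), \tag{7}
$$
where each component of $R^+$ is a finite sum of bound waves. This allows deflection, time delay, transfer, fusion, isomers, and periodically rotating or vibrating fragments. Perfect transparency is the special case in which the outgoing nuclei and velocities equal the incoming ones. Smoothness and exponential convergence are the properties known for multi-solitons of the nonlinear Schrödinger equation with smooth nonlinearity [8,9].

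A reaction is *coplanar* if all incoming and outgoing velocities lie in one plane. After a boost and a rotation, write $r=(x,y)$ with $x\in\mathbb R^2$, so that no velocity has a $y$ component.

## IV. Formalism

The TDDFT equations [6] are
$$
\mathcal D\psi_j=W_q[\Psi]\psi_j,\qquad \mathcal D=i\partial_t+\tfrac12\Delta,\qquad W_q=\delta_{qp}V+S_q , \tag{8}
$$
and $h=-\frac12\Delta+W_q$. Here $q$ is the isospin of orbital $j$. The operator $S_q$ contains all local terms. Its second-order part is $-\nabla\cdot(B_q-\frac12)\nabla$ with scalar $B_q$. The projection on proton components is denoted by $\Pi$, and $(f,g)=\operatorname{Re}\int f^\dagger g$.

Only two properties of the functional are used.

**(F1)** Equation (8) reads $i\partial_t\Psi=E'(\Psi)$, where $dE=2(E',d\Psi)$. The energy $E$ depends on $\Psi$ through the density matrix and is quadratic in first derivatives. The equation is invariant under Euclidean motions, Galilean boosts and time reversal.

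**(F2)** Put $[\Psi]=(\Psi,\nabla\Psi,\nabla^2\Psi)$. On bounded sets, the coefficients of $S_q$ are bounded by $C|[\Psi]|^{2/3}$. The vector $(S_q\psi_j)_j$ is a $C^1$ function of $[\Psi]$. Its derivative vanishes at zero and is Hölder continuous with exponent $2/3$.

Both hold for the Skyrme functional of Refs. [3,6], in particular for SV-bas [7]. The effective-mass, surface, spin-orbit, time-odd and fractional-power terms are all included. The exponent $2/3$ comes from the Slater exchange term.

For a nucleus $\Phi$, let $L=E''(\Phi)+\frac12\kappa^2$, where $\kappa^2=\operatorname{diag}(\kappa_j^2)$. Let $\mathcal T$ be the space of $H^1$ variations that preserve orthonormality to first order. The nucleus is called *stable* if:

**(S1)** $(Lw,w)\ge0$ for $w\in\mathcal T$.

**(S2)** $\inf B_q>0$, and $(Lw,w)\ge c\|\nabla w\|_2^2-C\|w\|_2^2$ for $w\in H^1$.

Condition (S1) holds at every local minimum of the energy. Condition (S2) requires a positive effective mass and excludes short-wavelength instabilities. Zero modes of any kind are allowed.

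For a regular $f$, any $\gamma<1$ and any unit space-time cube $\mathcal Q$, the Gagliardo–Nirenberg inequality gives
$$
\sup_{\mathcal Q}|\partial^\alpha f|\le C_{\alpha,\gamma}\|f\|_{L^2(\mathcal Q)}^{\gamma}. \tag{9}
$$
This inequality and its $L^2$ versions are referred to as *interpolation*. They pass an exponential bound to all derivatives, with an arbitrarily small loss in the exponent.

## V. Summary of Previous Results

The energy dependence of nuclear transparency was computed in Ref. [4]. Reference [3] treated six central reactions and counted a nucleon as transferred when the transferred number reached 0.5. Reference [5] reported high transparency rates for helium and oxygen, and also discussed imperfect solitons. All these results are numerical. The mean-field equation itself is always reversible [10]; the issue is whether the final state consists of bound nuclei alone.

On the mathematical side, fast Schrödinger solitons pass through each other approximately [11]. Collisions of a large and a small soliton have been analysed in one dimension [12]. Pure two-solitons of the quartic Korteweg–de Vries equation were excluded by Martel and Merle for a range of speeds [13], and by Liu and Yang for all speeds [14]. I know of no published all-energy result for a three-dimensional nuclear functional.

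Several ideas below are borrowed:

- the comparison of exponential tails [13], and the use of a Laplace transform after subtracting an incoming soliton [14];
- forward and backward integration according to the sign of the momentum [15];
- the stepwise improvement of decay rates [16], and the use of exponential weights for localized solutions [17];
- localized energy functionals [18];
- the link between asymptotic normalization coefficients and singularities of reaction amplitudes [19].

## VI. Calculations and Discussion

### A. Statements

**Theorem 1.** *Consider two or more stable nuclei with distinct velocities, each containing protons, and assume Eq. (4). No regular incoming solution is radiationless and coplanar.*

**Corollary.** *For two such nuclei, at any nonzero relative velocity and any impact parameter:*

*(a) No regular incoming solution ends in one or two nuclei in the sense of Eq. (7).*

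*(b) If a regular incoming solution exists for $t<t_1$, then at no time $t_0<t_1$ is its Slater determinant invariant under time reversal combined with a Euclidean motion.*

Part (b) assumes nothing about the final state. The next result includes the unscreened force. It concerns collisions started at a finite distance, as in numerical work.

**Theorem 2.** *Let $\mu\ge0$. Let $\Psi$ be a regular solution for $t\ge0$ whose initial orbitals span, for each isospin, the same space as the $R_j(0)$. Suppose that nucleus 1 is stable, contains a neutron, and has velocity parallel to the plane $y=0$. Suppose also that its free trajectory is eventually vacated:*
$$
\int_{|r-v_1t|<X}\rho\,dr\to0\quad(t\to\infty)\qquad\text{for every }X .
$$
*Then $\sup_t\int e^{\sigma|y|}\rho\,dr=\infty$ for every $\sigma>0$.*

In Secs. B to E, a solution contradicting Theorem 1 is assumed to exist. Lemmas 2 and 3 do not use this assumption.

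### B. Localization

Let $\theta(t)$ be a smooth step, equal to 0 for $t\le0$ and to 1 for $t\ge1$.

**Lemma 1.** *The function $\varepsilon=u-\theta\,(R^+-R)$ is $O(e^{-\sigma(|t|+|r|)})$.*

*Proof.* Put $g=\mathcal D\varepsilon$. By interpolation, $\|\varepsilon(t)\|_2+\|g(t)\|_2\le Ce^{-c|t|}$. Define
$$
m(X)=\sup_t\|\varepsilon(t)\|_{L^2(|r|_\infty>X)} .
$$
The orbit of $\varepsilon$ is precompact in $L^2$, so $m(X)\to0$.

For $|r|\ge C|t|$ all bound waves are exponentially small, and (F2) gives
$$
|g|\le C\big(e^{-c|r|}+|[\varepsilon]|^{5/3}+|\varepsilon|\,Y*|\varepsilon|^2\big).
$$
By interpolation,
$$
\|g(t)\|_{L^2(|r|_\infty>1.2X)}\le C\big(e^{-cX}+m(X)^{8/5}\big)
$$
for $|t|\le cX$. For other $t$ the same bound follows from the time decay. A geometric mean with the time decay then yields
$$
\int\|g(t)\|_{L^2(|r|_\infty>1.2X)}\,dt\le C\big(e^{-cX}+m(X)^{3/2}\big). \tag{10}
$$

Split the momentum $k$ conjugate to $y$ by the entire functions
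$$
\chi_-(k)=\sqrt{X/\pi}\int_{-\infty}^0e^{-X(k-k')^2}dk',\qquad \chi_+(k)=\chi_-(-k)=1-\chi_-(k).
$$
With $k_+=\max(k,0)$, for $0\le\tau\le2X$ and $\lambda>0$,
$$
\big|\chi_-(k+i\lambda)e^{-i\tau(k+i\lambda)^2/2}\big|\le e^{X\lambda^2-Xk_+^2+\tau\lambda k}\le e^{2X\lambda^2}.
$$
Conjugate with $e^{\lambda y}$ and take $\lambda=1/20$. It follows that $\chi_-e^{i\tau\Delta/2}$ maps $L^2(y<1.2X)$ to $L^2(y>1.4X)$ with norm at most $e^{-X/200}$. The same holds for $\chi_+$ when $-2X\le\tau\le0$.

For $|t|\le X$, apply Duhamel's formula to $\chi_-\varepsilon(t)$ from time $-X$, and to $\chi_+\varepsilon(t)$ from time $+X$. For $|t|>X$, use the time decay. Repeating this for all six coordinate half-spaces and using Eq. (10) gives
$$
m(1.4X)\le C_0\big(e^{-cX}+m(X)^{3/2}\big).
$$

Choose $b>0$ with $C_0\sqrt b\le\frac12$. Choose $X_0$ so large that $m(X_0)<b$ and $C_0e^{-cX_0/2}\le b/2$. Then choose $\sigma\le c/3$ such that $m(X_0)\le be^{-\sigma X_0}$. Since $1.4<3/2$, induction gives $m(X)\le be^{-\sigma X}$ at every $X=1.4^nX_0$. The time decay and Eq. (9) complete the proof. ∎

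Let $\mathcal C$ be the class of functions $f=f_0+\theta\sum_lf_l$. Here $f_0$ is regular and $O(e^{-\sigma(|t|+|r|)})$, and the $f_l$ are finitely many bound waves moving parallel to the plane. By Lemma 1, $u\in\mathcal C$. The class is closed under sums, products, conjugation, derivatives, convolution with $Y$, and multiplication by such bound waves.

A function has *rate* $\Lambda$ if it is $O(e^{-\lambda|y|})$, uniformly in $t$ and $x$, for every $\lambda<\Lambda$. After merging waves with equal $(v_l,\zeta_l)$,
$$
f_l(t,r)=\lim_{n\to\infty}\frac1n\sum_{k=1}^n\zeta_l^{-k}f(t+kT_l,\,r+kv_lT_l). \tag{11}
$$
Hence $f_l$ and $f_0$ inherit the rate of $f$. By geometric means, this decay in $y$ holds jointly with some exponential decay in the other variables.

Write
$$
\hat f(t,p,y)=\int e^{-ip\cdot x}f\,dx,\qquad \tilde f(\omega,p,y)=\int e^{i\omega t}\hat f\,dt .
$$
For $f\in\mathcal C$, summing over periods shows that $\tilde f$ continues from $\operatorname{Im}\omega>0$ to a meromorphic function near the real axis. Its poles are simple and satisfy
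$$
\zeta_le^{i(\omega-p\cdot v_l)T_l}=1 . \tag{12}
$$

### C. Conservation of the tails

A function has *mean rate* $\Lambda$ if, for every $0\le\lambda<\Lambda$ and all small $s>0$,
$$
\iint e^{-2st+2\lambda|y|}|f|^2\,dt\,dr\le C_\lambda/s .
$$

**Lemma 2.** *Let $\psi$ be a regular solution of $\mathcal D\psi=W\psi$. Let $R_j$, with $\mathcal DR_j=W_aR_j$, move parallel to the plane. Assume that $W$ and $W_a$ have order at most two and coefficients $O(e^{-\delta|y|})$. Suppose that $u=\psi-R_j$ either satisfies Eq. (5), or vanishes at $t=0$ and is extended by zero to $t<0$. If $\|e^{\sigma|y|}u(t)\|_2$ is bounded, then $u$ has mean rate $\kappa_j+\delta$.*

*Proof.* By hypothesis $u$ has some mean rate $\Lambda>0$. By interpolation, so do its spatial derivatives. Therefore
$$
g=\mathcal Du=Wu+(W-W_a)R_j
$$
has mean rate $\Lambda'=\min(\Lambda,\kappa_j)+\delta$. The last term is exponentially small as $t\to-\infty$ because $g$ and $Wu$ are. It suffices to show that $u$ has mean rate $\Lambda'$, since the step can then be repeated finitely many times.

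Fix $0<\Lambda_0<\Lambda_1<\Lambda_2<\Lambda'$ and a small $s_0$. For $0<\operatorname{Im}\omega<s_0$, put $\lambda=\sqrt{p^2-2\omega}$ with $\operatorname{Re}\lambda>0$. Then $(\partial_y^2-\lambda^2)\tilde u=2\tilde g$, so
$$
\tilde u(y)=-\frac1\lambda\int e^{-\lambda|y-y'|}\tilde g(y')\,dy' . \tag{13}
$$
For almost every $p$, the function
$$
G(p,\lambda)=\int e^{\lambda y}\,\tilde g\big(\tfrac12(p^2-\lambda^2),p,y\big)\,dy \tag{14}
$$
is holomorphic in the connected region
$$
0<\operatorname{Re}\lambda<\Lambda_2,\qquad 0<-\operatorname{Re}\lambda\,\operatorname{Im}\lambda<s_0 .
$$
For small $\operatorname{Re}\lambda$ it vanishes, by two integrations by parts in $y$. Hence it vanishes throughout the region, and there Eq. (13) becomes
$$
\tilde u(y)=2\int_y^\infty\frac{\sinh\lambda(y'-y)}{\lambda}\,\tilde g(y')\,dy' . \tag{15}
$$

Use Eq. (15) for $\operatorname{Re}\lambda\le\Lambda_1$, where $|\sinh(\lambda z)/\lambda|\le ze^{\Lambda_1z}$ for $z\ge0$. Use Eq. (13) otherwise. In both cases Young's inequality gives
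$$
\|e^{\Lambda_0y}\tilde u\|_{L^2(y>0)}\le C\|(1+e^{\Lambda_2y})\tilde g\|_{L^2(\mathbb R)}, \tag{16}
$$
with $C$ independent of $\omega$ and $p$. The side $y<0$ is symmetric. Plancherel's theorem on the line $\operatorname{Im}\omega=s$ finishes the proof. ∎

For $f\in\mathcal C$, a mean rate is also a rate. Indeed, the choice $s=1/T$ gives $\int_0^T\|e^{\lambda|y|}f\|_2^2\,dt\le CT$. By Eq. (11) and Fatou's lemma, each $e^{\lambda|y|}f_l$ is square integrable over a period. The norm of $f_0$ on a unit cube is then bounded both by $C_se^{st-\lambda|y|}$ and by $Ce^{-\sigma|t|}$. Take a geometric mean with $s$ small, and apply Eq. (9).

Now apply Lemma 2 twice. With a small $\delta$, it shows that $\Psi$ has rate $\kappa_*$. By (F2) and Eq. (4), the coefficients of $S_q$ then have rate $\frac23\kappa_*>\mu$, and $V=O(e^{-\mu|y|})$. With $\delta=\mu$, it gives
$$
u_j\ \text{ has rate }\ \kappa_j+\mu . \tag{17}
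$$
The difference $\psi_j-R_j$ thus decays faster than $R_j$ itself, at all times. The next lemma shows that the conserved tail is not zero.

**Lemma 3.** *Let $\phi$ be an orbital of a stable nucleus, with decay constant $\kappa$, whose mean field $W_a$ has coefficients $O(e^{-\delta|r|})$. For $k\in\mathbb R^2$, put $\kappa_k=\sqrt{\kappa^2+k^2}$. The normalization coefficient*
$$
A(k)=-\kappa_k^{-1}\int e^{\kappa_ky}\,\widehat{W_a\phi}(k,y)\,dy
$$
*is real analytic near $k=0$ and is not identically zero there. In particular, $e^{\lambda|y|}\phi\notin L^2$ for $\lambda>\kappa$.*

*Proof.* Suppose that $A$ vanishes near 0, and that $e^{\lambda y}\phi\in L^2$ for all $0\le\lambda<\Lambda$, where $\Lambda\ge\kappa$. Then $A$ is analytic, and hence zero, on the disc $\kappa_k<\Lambda+\delta$. Since $(\partial_y^2-\kappa_k^2)\hat\phi=2\widehat{W_a\phi}$, the estimate (16) applies and improves $\Lambda$ to $\Lambda+\delta$. By induction, $e^{\lambda y}\phi\in L^2$ for all $\lambda>0$, and likewise for derivatives.

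Choose $\varphi(y)$ with $1\le\varphi'\le2$ and $\varphi''=\frac\delta2e^{-\delta|y|}$. For real $a(y)$,
$$
\|(\partial_y-a)f\|^2=\|f'\|^2+\|af\|^2+\int a'|f|^2 .
$$
Apply this with $f=e^{\tau\varphi}(\partial_y\pm\kappa_k)\hat\phi$ and $a=\tau\varphi'\pm\kappa_k$. Averaging over the two signs and integrating over $k$ gives
$$
\tau\int\varphi''e^{2\tau\varphi}\big(|\nabla\phi|^2+\kappa^2|\phi|^2\big)\le\int e^{2\tau\varphi}\,|(\Delta-\kappa^2)\phi|^2 .
$$
On the other hand, dividing Eq. (2) by $B_q$ gives
$$
|(\Delta-\kappa^2)\phi|\le Ce^{-\delta|y|}(|\phi|+|\nabla\phi|).
$$
For large $\tau$ these inequalities force $\phi=0$, which is false.

Finally, if $e^{\lambda|y|}\phi\in L^2$ for some $\lambda>\kappa$, integration by parts gives $A=0$ near 0. ∎

### D. The far Coulomb field

Let $v_*$ be the smallest relative speed of two incoming nuclei. Among the velocities that belong to a pair with this relative speed, choose a vertex of their convex hull. Call the corresponding nucleus 1, and work in its rest frame.

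Let $V_a$ be the Coulomb potential of the freely moving nucleus $a$. Put
$$
\delta\rho=|\Pi\Psi|^2-|\Pi R|^2\in\mathcal C,\qquad \mu_q=\sqrt{\mu^2+q^2},
$$
where from now on $q\in\mathbb R^2$ is a momentum.

**Lemma 4.** *There is an open disc $\mathcal U\subset\{q:\mu_q<\kappa_*\}$ such that, for all $t$ and all $q\in\mathcal U$,*
$$
M(t,q):=\int e^{-iq\cdot x+\mu_qy}\,\delta\rho(t,r)\,dr=0 . \tag{18}
$$

*Proof.* Take a proton orbital $R_j=e^{i\kappa^2t/2}\phi$ of nucleus 1, where now $\kappa=\kappa_j$. Then
$$
g=\mathcal Du_j=(V-V_1)R_j+g_1,\qquad g_1=Vu_j+S_p[\Psi]\psi_j-S_p[R^1]R_j .
$$
By Eq. (17), $g_1\in\mathcal C$ has rate $\bar\Lambda=\kappa+\min(\frac32\mu,\frac23\kappa_*)$, which exceeds $\kappa+\mu$.

*The threshold.* By the triangle inequality,
$$
\mu_q+\kappa_{p-q}\ \ge\ \Lambda_p:=\sqrt{(\kappa+\mu)^2+p^2}. \tag{19}
$$
Equality holds only at $q_*=\mu p/(\kappa+\mu)$, and this minimum is nondegenerate. In Eq. (14), the factor $V-V_1$ is evaluated at the frequency $\Omega=\frac12(p^2+\kappa^2-\lambda^2)$. Hence
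$$
\Omega-\Omega_0=\tfrac12(\Lambda_p^2-\lambda^2),\qquad \Omega_0=-\kappa\mu-\tfrac12\mu^2\ne0 .
$$

Choose $\mathcal U$ so close to 0 that, for $q,q_*\in\overline{\mathcal U}$,
$$
\mu_q<\min(2\mu,\kappa_*),\qquad \kappa_{p-q}<\kappa+\tfrac12\mu,\qquad \Lambda_p<\bar\Lambda,\qquad q\cdot v_a\ne\Omega_0 .
$$
Let $\overline{\mathcal U}$ also avoid the lines on which Eq. (12) holds with $(\omega,p)=(\Omega_0,q)$ for a wave of $\delta\rho$ with $v_l\ne0$. Then $(\Omega-\Omega_0)\tilde M(\Omega,q)$ is analytic near $\{\Omega_0\}\times\overline{\mathcal U}$, where $\tilde M$ is the time transform of $M$.

Suppose that this function is not identically zero. Then
$$
(\Omega-\Omega_0)\tilde M=(\Omega-\Omega_0)^nM_n(\Omega,q),\qquad n\ge0,
$$
with $M_n$ analytic and $M_n(\Omega_0,\cdot)\not\equiv0$. By Lemma 3, there is $q_*\in\mathcal U$ with $M_n(\Omega_0,q_*)\,A(p-q_*)\ne0$. Fix this $q_*$ and the corresponding $p$.

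*Tails.* From Eqs. (1) and (2),
$$
\hat V(t,q,y)=\frac{2\pi e^2}{\mu_q}\int e^{-\mu_q|y-y'|}\hat\rho_p(t,q,y')\,dy',
$$
$$
\hat\phi(k,y)=-\frac1{\kappa_k}\int e^{-\kappa_k|y-y'|}\widehat{W_1\phi}(k,y')\,dy' .
$$
The densities have rate $2\kappa_*>3\mu$, and $W_1\phi$ has rate $\kappa+\mu$ together with its derivatives. Therefore
$$
|\hat V-\hat V_1|\le Ce^{-\min(\mu_q,2\mu)|y|},\qquad |\hat\phi|\le C(1+|k|)^{-3}e^{-\min(\kappa_k,\kappa+\mu/2)|y|}.
$$
By Eq. (19), the convolution
$$
J(t,y)=(2\pi)^{-2}\int(\hat V-\hat V_1)(t,q,y)\,\hat\phi(p-q,y)\,dq
$$
is $O(e^{-\Lambda_p|y|})$. Its persistent part as $t\to+\infty$ comes only from waves of velocity zero, and it obeys the same bound by averaging over periods. So $G(p,\lambda)$ is meromorphic near $0<\lambda<\Lambda_p$. It vanishes for small $\lambda$ by integration by parts, and hence on the whole interval.

*The singular part.* Insert $1=\chi(q)+(1-\chi(q))$ in $J$, where $\chi\in C_c^\infty(\mathcal U)$ equals 1 near $q_*$.

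The part with $1-\chi$ is $O(e^{-(\Lambda_p+c)|y|})$. It is the sum of a function decreasing faster than any power of $|t|$ and of $\theta(t)$ times functions periodic up to a phase. By averaging and geometric means, each of these keeps a rate larger than $\Lambda_p$. Its contribution to $(\Omega-\Omega_0)G$ is therefore $C^\infty$ in $\lambda$ across $\Lambda_p$. The same is true of the contribution of $g_1$.

In the part with $\chi$, each $V_a$ with $a\ne1$ contributes only at the frequency $q\cdot v_a$, which is away from $\Omega_0$. Only $e^2Y*\delta\rho$ remains. For $y\ge0$,
$$
(\Omega-\Omega_0)\,\widetilde{Y*\delta\rho}=\frac{2\pi}{\mu_q}(\Omega-\Omega_0)\tilde M\,e^{-\mu_qy}+O(e^{-3\mu y}),
$$
$$
\hat\phi(p-q,y)=A(p-q)\,e^{-\kappa_{p-q}y}+O(e^{-(\kappa+3\mu/4)y}).
$$
The first error bound also holds for $\Omega$-derivatives. The errors, and the region $y<0$, again give smooth contributions. Integrating the leading product over $y>0$, the identity $G=0$ becomes
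$$
(\Omega-\Omega_0)^n\int\frac{\chi(q)\,M_n(\Omega,q)\,A(p-q)}{\mu_q\,(\mu_q+\kappa_{p-q}-\lambda)}\,dq=\text{a function smooth across }\lambda=\Lambda_p .
$$
The integral is two-dimensional and the minimum in Eq. (19) is nondegenerate. As $\lambda\uparrow\Lambda_p$, the left side therefore equals
$$
(\Lambda_p-\lambda)^n\big[C_*\log(\Lambda_p-\lambda)+O(1)\big],\qquad C_*\ne0 .
$$
No smooth function behaves in this way.

Hence $\tilde M$ vanishes near $\{\Omega_0\}\times\mathcal U$. It then vanishes for all $\Omega$ by meromorphic continuation, and $M=0$. ∎

### E. Recoil

It remains to show that Eq. (18) fails as $t\to-\infty$. Put
$$
s=\mu v_*,\qquad \eta(t)=e^{st}/|t|,\qquad N(t)=\|u(t)\|_{H^1}+\eta(t).
$$
Since $N\ge\eta$, interpolation gives
$$
\|u\|_{H^k}\le C_{k,\delta}\,e^{\delta|t|}N\qquad\text{for all }k\text{ and all }\delta>0. \tag{20}
$$

*Linearization.* Define
$$
K_a=E''(R^a)+\tfrac12\Delta,\qquad H=-\tfrac12\Delta+\sum_aK_a,\qquad f=\sum_{a\ne b}V_b\,\Pi R^a .
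$$
Then
$$
i\partial_tu=Hu+f+f_1,\qquad \|f\|_{H^2}\le C\eta,\qquad \|f_1\|_2\le Ce^{-c|t|}N . \tag{21}
$$
The bound on $f$ follows from $|\partial^\alpha V_b|\le Ce^{-\mu|r-v_bt|}/(1+|r-v_bt|)$. The remainder $f_1$ has three parts.

- The local overlap terms are bounded by $C\sum_{a\ne b}|[R^a]|^{2/3}|[R^b]|$. Their norm is $O(e^{-c|t|}\eta)$ by Eq. (4).
- The term $(E''(R)-H)u$ has norm $O(e^{-c|t|}\|u\|_{H^2})$.
- The terms nonlinear in $u$ have norm $O(\|u\|_{H^4}^{5/3})$.

Equations (5) and (20) bring the last two into the stated form.

*Limit equation.* Fix $0<\nu_0<\min(\nu,s)$. Let $t_n$ maximize $e^{-\nu_0t}N(t)$ on $(-\infty,-n]$, and put $N_n=N(t_n)$. Then
$$
N(t_n+\tau)\le N_ne^{\nu_0\tau}\qquad(\tau\le0). \tag{22}
$$
Along a subsequence, $\eta(t_n)/N_n\to\ell\in[0,1]$.

Let $P_a=-iv_a\cdot\nabla-\frac12v_a^2-\frac12\kappa^2$, where $\kappa^2$ is again the diagonal matrix. Then $R^a(t)=e^{-itP_a}R^a(0)$. Define
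$$
w_n^a(\tau)=N_n^{-1}e^{-iv_a\cdot r}e^{i(t_n+\tau)P_a}u(t_n+\tau).
$$
These functions are bounded by $Ce^{\nu_0\tau}$ in $H^1$ and are equicontinuous in $H^{-1}$. A subsequence converges weakly in $H^1$ for every $\tau$. The other nuclei recede to infinity, so by (F1) the limit satisfies
$$
i\partial_\tau w^a=\mathcal L_aw^a+\ell e^{s\tau}F_a,\qquad \|w^a\|_{H^1}\le Ce^{\nu_0\tau}. \tag{23}
$$
Here $\mathcal L_a$ equals $L$ on the components of nucleus $a$, and $h[\Phi_a]+\frac12\kappa_j^2$ on the others. The components of nucleus $a$ lie in $\mathcal T$, because the flow preserves orthonormality. The forcing $e^{s\tau}F_a$ is the limit of $f/\eta(t_n)$ in the frame of nucleus $a$.

Expanding the Yukawa tails gives
$$
F_1=\sum_bC_b\,e^{-\mu\mathbf n_b\cdot r}\,\Pi\Phi_1,\qquad C_b=\frac{e^2}{v_*}\int e^{\mu\mathbf n_b\cdot r}|\Pi\Phi_b|^2dr>0 .
$$
The sum runs over the nuclei with $|v_b|=v_*$, and $\mathbf n_b=v_b/v_*$. By the choice of nucleus 1, there is a vector $\mathbf d$ with $\mathbf d\cdot\mathbf n_b>0$ for all these $b$. The net force on nucleus 1 therefore does not vanish:
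$$
(F_1,\mathbf d\cdot\nabla\Phi_1)=\frac\mu2\sum_bC_b\,(\mathbf d\cdot\mathbf n_b)\int e^{-\mu\mathbf n_b\cdot r}|\Pi\Phi_1|^2dr>0 . \tag{24}
$$

*Uniqueness.* Without forcing, such a solution $w$ of Eq. (23) is zero. To see this, mollify in $\tau$, so that $\partial_\tau w\in H^1$.

On the components of other nuclei, $\mathcal L_a$ is complex linear and symmetric. Their $L^2$ norm is conserved, and hence zero.

On the components of nucleus $a$, the quantity $(Lw,w)$ is conserved, and hence zero. By (S1) and the Cauchy–Schwarz inequality, $(Lw,z)=0$ for all $z\in\mathcal T$. This means that $Lw=\mathsf M\Phi_a$, with $\mathsf M$ a Hermitian matrix that preserves isospin. Integrating in $\tau$ shows that $w$ is an infinitesimal unitary mixing of the occupied orbitals. Such a mixing does not change the densities, so $Lw=(h+\frac12\kappa^2)w$. The norm is again conserved, and $w=0$.

*The case $\ell>0$.* Let $w$ denote the components of $w^1$ that belong to nucleus 1. For $\tau_0>0$, the function $e^{s\tau_0}w(\tau-\tau_0)$ solves the same equation as $w$. By uniqueness, $w=e^{s\tau}w_0$, and
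$$
isw_0=Lw_0+\ell F_1 . \tag{25}
$$

Next, pass to the limit in Eq. (18). For $\beta\in C_c^\infty(\mathcal U)$, put
$$
\Theta(r)=\int\beta(q)\,e^{-iq\cdot x+\mu_qy}dq .
$$
This function is $O(e^{\mu'|y|})$ for some $\mu'<\kappa_*$, and it tends to zero as $|x|\to\infty$. Hence $\|\Theta R^a(t)\|_2\to0$ for $a\ne1$. Also $\|\Theta u(t)\|_2\to0$, by Lemma 1 and Eq. (17).

Insert $\delta\rho=2\operatorname{Re}(R^\dagger\Pi u)+|\Pi u|^2$ in $\int\Theta\,\delta\rho=0$ at $t=t_n$, and divide by $N_n$. Only nucleus 1 survives in the limit. Thus
$$
I(\xi)=\int e^{\xi\cdot r}\operatorname{Re}(\Phi_1^\dagger\Pi w_0)\,dr
$$
vanishes at $\xi=(-iq,\mu_q)$ for $q\in\mathcal U$.

The function $I$ is holomorphic for $|\operatorname{Re}\xi|<\kappa_*$. By analytic continuation it vanishes for real $q$ near 0, and then for small imaginary $q$. These points form a cap of the real sphere $|\xi|=\mu$, so $I$ vanishes on the whole sphere. In particular $(F_1,w_0)=0$.

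Pairing Eq. (25) with $w_0$ now gives $(Lw_0,w_0)=0$. By (S1), $(Lw_0,z)=0$ for all $z\in\mathcal T$. Two choices of $z$ are used.

- For the boost $z=i(\mathbf d\cdot r)\Phi_1$, Galilean invariance gives $Lz=-i\,\mathbf d\cdot\nabla\Phi_1$. Hence $(iw_0,\mathbf d\cdot\nabla\Phi_1)=0$.
- For the translation $z=\mathbf d\cdot\nabla\Phi_1$, pairing with Eq. (25) then gives $(F_1,\mathbf d\cdot\nabla\Phi_1)=0$.

This contradicts Eq. (24).

*The case $\ell=0$.* By uniqueness all $w^a$ vanish. By Rellich's compactness theorem, $u(t_n)/N_n\to0$ in $L^2$ on a ball of any fixed radius around each nucleus.

Take smooth real functions $\xi_a(r/t)$ with $\sum\xi_a^2=1$, with $\xi_a=1$ near $v_a$, and with compactly supported gradients. Put
$$
P=\sum_a\xi_aP_a\xi_a,\qquad Q(t)=((H-P)u,u).
$$
Translation and phase invariance give $\dot K_a=[-iP_a,K_a]$. With Eq. (21),
$$
\dot Q=2\sum_a\big(K_au,\,i(P_a-P)u\big)+(\Delta u,iPu)-(\dot Pu,u)-2\big((H-P)u,\,i(f+f_1)\big).
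$$

The operator $P_a-P$ vanishes within a distance $c|t|$ of nucleus $a$, and $K_au$ is exponentially small outside that region. By Eq. (20), the first term is $O(e^{-c|t|}N^2)$. The next two terms contain derivatives of the cutoffs and are $O(N^2/|t|)$. The last is $O(\eta N+e^{-c|t|}N^2)$. Since $Q(-\infty)=0$, Eq. (22) and $\ell=0$ give
$$
Q(t_n)=o(N_n^2).
$$

On the other hand,
$$
Q=\sum_a\big((-\tfrac12\Delta+K_a-P_a)\xi_au,\ \xi_au\big)+o(N^2),
$$
and each operator in this sum is $\mathcal L_a$ seen from a moving frame. For large $X$,
$$
(\mathcal L_aw,w)\ge c\|w\|_{H^1}^2-C\|w\|_{L^2(|r|<X)}^2 .
$$
This follows by a smooth partition of unity at radius of order $X$. Condition (S2) applies inside. Outside, $\mathcal L_a$ differs from $-\frac12\Delta+\frac12\kappa^2$ by exponentially small terms.

Consequently $\|u(t_n)\|_{H^1}=o(N_n)$. Together with $\eta(t_n)=o(N_n)$, this contradicts the definition of $N_n$.

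Both cases are impossible, and Theorem 1 is proved. ∎

### F. Proofs of the Corollary and of Theorem 2

*Corollary (a).* Momentum is conserved. In the centre-of-mass frame the two incoming velocities lie on one line through the origin, and the outgoing velocities lie on another such line. The reaction is therefore coplanar, and Theorem 1 applies.

*Corollary (b).* Suppose that the state at $t_0$ is invariant. Apply the symmetry and a constant unitary mixing to $\Psi(2t_0-t)$. This gives a solution $\Psi'$ for $t\ge t_0$ with $\Psi'(t_0)=\Psi(t_0)$.

The difference $w=\Psi-\Psi'$ obeys $\|\partial_tw\|_2\le C\|w\|_{H^2}$ for $t$ slightly above $t_0$. By induction, all its time derivatives vanish at $t_0$. Joining $\Psi$ and $\Psi'$ at $t_0$ thus gives a regular incoming solution that ends in two nuclei. This contradicts (a). ∎

*Theorem 2.* Let $R_j$ be a neutron orbital of nucleus 1. A constant linear combination $\psi$ of the neutron orbitals satisfies $\psi(0)=R_j(0)$ and $\mathcal D\psi=S_n\psi$.

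Suppose that $\int e^{\sigma|y|}\rho$ is bounded. By Eq. (9) and (F2), the coefficients of $S_n$ are $O(e^{-\delta|y|})$ for some $\delta>0$. Lemma 2 then gives, for some $\lambda>\kappa_j$ and all large $T$,
$$
\frac1T\int_0^T\|e^{\lambda|y|}(\psi-R_j)\|_2^2\,dt\le C .
$$
Restrict the norm to $|r-v_1t|<X$, where $\psi$ tends to zero. Letting $T\to\infty$ and then $X\to\infty$ gives $e^{\lambda|y|}\phi_j\in L^2$. This contradicts Lemma 3. ∎

### G. Discussion

Theorem 1 applies inside the window of Ref. [3] as well as outside it. Neither a small mass nor a tuned energy removes the obstruction. The proof uses the direction normal to the reaction plane, so it does not conflict with the exact solitons of one-dimensional models. Corollary (b) also covers head-on collisions below the barrier: even their turning point is not exactly time-reversal invariant.

The limits of the result are as follows.

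- No lower bound on the number of emitted nucleons is obtained. The small defects computed in Refs. [3,5] are compatible with the theorem.
- Regularity and exponential convergence are part of the definition of a solitonic collision used here. Slower convergence is not excluded, and existence of solutions of the Skyrme equations is not proved.
- Stability of the incoming nuclei is a hypothesis. It has not been verified for a particular parameter set.
- For $\mu=0$ only Theorem 2 is proved. It excludes uniformly exponentially localized fragments leaving on Rutherford orbits, since these drift away from every uniform motion. It does not distinguish the effect of the collision from that of the sudden start.

## VII. Conclusion

Exact solitonic transport has been examined for the three-dimensional Skyrme TDDFT. For stable nuclei and regular, exponentially convergent solutions, with any finite screening length satisfying Eq. (4), the following statements are established:

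- no binary collision is perfectly transparent, at any energy, mass or impact parameter;
- no coplanar encounter of two or more nuclei ends in stationary or periodic bound fragments alone, even when transfer and fusion are allowed;
- no binary collision passes through a time-reversal invariant state.

The recovery of time-reversal symmetry proposed in Ref. [3] can therefore hold only approximately in this setting. A preserved nuclear medium, such as a solitonic stellar core, has to be described by a loss per collision and not by an exact conservation law.
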